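\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\SV}{\mathbb S}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sO}{\mathsf O}
\newcommand{\cO}{\mathcal O}
\newcommand{\ex}[2]{\ensuremath{\langle #1\,|\,#2\rangle}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\sloppy
\title{Actions of complexity one on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

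\begin{abstract}
For each simple algebraic group $G$, classical or exceptional, and each flag variety $X$ of $G$, we determine the connected reductive subgroups of $G$ that act on $X$ with complexity one.
\end{abstract}
\maketitle

\section{Introduction}

All varieties and groups are defined over an algebraically closed field $\FF$ of characteristic $0$.

Let $K$ be a connected reductive group with Borel subgroup $B$. The \emph{complexity} $c(K,X)$ of an irreducible $K$-variety $X$ is the codimension of a generic $B$-orbit. Actions of complexity $0$ are called \emph{spherical}. Complexities $0$ and $1$ are those for which $K$-varieties admit a combinatorial theory \cite{Tim}.

Avdeev and Petukhov \cite[Theorem~1.7]{AP1} classified the spherical actions on the flag varieties of $\GL(V)$. In \cite[\S\,1]{AP2} they proposed the next step.

\begin{problem}\label{prob}
For each simple group $G$ and each flag variety $X=G/P$, find the connected reductive subgroups $K\subset G$ with $c(K,X)=1$.
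\end{problem}

This paper solves Problem~\ref{prob} completely (Theorems~\ref{thm_cl} and~\ref{thm_ex}). We do not treat the associated branching rules, which are also asked for in \cite{AP2}. The closest earlier results are as follows.

1) Complexity $0$ is settled for all classical $G$ in \cite{AP1,AP3} and for symmetric $K$ in \cite{HNOO}.

2) For Levi subgroups $K$, the problem concerns double flag varieties. It was solved by Ponomareva \cite{Pon}, after Panyushev \cite{Pan1} had treated maximal parabolic subgroups.

3) For the full flag variety, $c(K,X)$ is the complexity of the affine homogeneous space $(G\times K)/K$, so this case is contained in the classification of Arzhantsev and Chuvashova \cite{AC}.

We follow the strategy of \cite{AP1}, which orders flag varieties by nilpotent orbits. Let $\mathcal N(G/P)\subset\mathfrak g$ be the Richardson orbit of $P$. Write $X_1\preccurlyeq X_2$ if $\mathcal N(X_1)\subset\overline{\mathcal N(X_2)}$.

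\begin{theorem}\label{thm_mon}
If $X_1\preccurlyeq X_2$, then $c(K,X_1)\le c(K,X_2)$.
\end{theorem}

For $c(K,X_2)=0$ this is \cite[Theorems~1.3, 1.4]{AP1}. The general case rests on ideas of Aizenbud and Gourevitch \cite{AG1,AG2}; we include a proof without claiming novelty. In particular, $c(K,G/P)$ depends only on the conjugacy class of a Levi subgroup of $P$. \emph{We do not distinguish flag varieties with conjugate Levi subgroups.}

Let $K'$ be the derived group of $K$, let $C$ be the connected center of $K$, and let $Z\supset C$ be a maximal torus of the centralizer of $K'$ in $G$. Put $K^\sharp=K'Z$. We call $K$ \emph{saturated} if $K=K^\sharp$.

Suppose that $G$ is $\GL(V)$, $\Sp(V)$ ($d\ge4$) or $\SO(V)$ ($d\ge7$), where $d=\dim V$. We write $X(a_1,\dots,a_s)$ for the variety of flags of subspaces of dimensions $a_1,\ a_1+a_2,\ \dots,\ k=\sum a_i$. For $\GL(V)$ we may assume $a_1\le\dots\le a_s\le d-k$. For the other two groups the subspaces are isotropic, and we take one connected component. We regard $\PP(V)$ as a flag variety of $\GL(V)$ rather than $\Sp(V)$, and the spinor variety of $\SO_{2n-1}$ as that of $\SO_{2n}$. Triality turns the spinor varieties of $\SO_8$ into the quadric $X(1)$.

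The \emph{blocks} of $V$ are the summands of the finest decomposition into $K^\sharp$-submodules in which no simple factor of $K'$ acts on two summands. If $V$ carries a form, it is an orthogonal sum of \emph{pieces}. A piece is either a simple $K^\sharp$-module or $\Omega(W)=W\oplus W^*$ with $W$ simple. The torus $Z$ has one factor $\FF^\times$ for each $\Omega(W)$, and at most one piece has dimension $1$.

A simple factor $\SL_n$ of $K'$ is \emph{large} if, as an $\SL_n$-module, $V$ is a sum of trivial modules and of $m$ modules $\FF^n$ or $\FF^{n*}$, with $mk<n$. Its action extends to $\GL_n$, whose center lies in $Z$. Let $Z_0\subset Z$ be generated by these centers and by the connected center of $G$. For $X=\PP(V)$ we also include in $Z_0$ the known tori $Z_W$ of the spherical blocks $W$; see \S\,\ref{s_known}.

\begin{theorem}\label{thm_cl}
Let $G$ be classical. Then $c(K,X)=1$ if and only if one of the following holds.

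\textup{(a)} $X$ is not $K$-spherical, but it is $K'C_1$-spherical for a torus $C\subset C_1\subset Z$ with $\dim C_1=\dim C+1$.

\textup{(b)} $X=\PP(V)$, one block of $V$ occurs in Table~\ref{tM}, the other blocks are spherical $K^\sharp$-modules, and $CZ_0=Z$.

\textup{(c)} Up to an automorphism of $\mathfrak g$, the pair $(K^\sharp,X)$ occurs in Tables~\ref{tA}--\ref{tO}, and $CZ_0=Z$.
\end{theorem}

The groups in (a) can be read off from the lists in \cite{AP1,AP3}.

In the tables, modules are given up to equivalence of linear groups. The letter $\sU$ stands for any of $\SL_n$ ($n\ge1$) and $\Sp_{2n}$ ($n\ge2$), and also for its natural module. The letter $\sO$ stands for $\SO_n$ ($n\ge3$) or $\Spin_7\subset\SO_8$. Different occurrences of these letters are independent. Unless a module is named, $\times$ and $\otimes$ denote actions on the direct sum and on the tensor product of natural modules, with $G_2\subset\SO_7$. In Tables~\ref{tC} and~\ref{tO}, $\GL_m$ acts on $\Omega(\FF^m)$. The symbol $(*)$ means an optional dualization. Row~1 of Table~\ref{tO} refers to the following list, whose last two members have two pieces each:
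\begin{equation}\label{listQ}
\begin{gathered}
\SO_m,\quad \GL_m,\quad \Spin_7,\quad G_2,\quad (\Spin_9,\FF^{16}),\quad \Sp_{2m}\otimes\SL_2,\quad (\Sp_{2m}\times\FF^\times,\Omega(\FF^{2m})),\\
(\Spin_8,\FF^8_+\oplus\FF^8_-),\quad (\Sp_{2p}\times\SL_2\times\Sp_{2q},\ \FF^{2p}\otimes\FF^2\oplus\FF^2\otimes\FF^{2q}),\ \ p,q\ge1.
\end{gathered}
\end{equation}

\begin{table}[!ht]\small
\caption{Blocks of complexity one}\label{tM}
\begin{tabular}{|r|l|l|l|}\hline
No.&$K'$&Module&Note\\\hline
1&$\SL_2$&$\mathrm S^3\FF^2$&\\
2&$\Sp_6$&$\wedge^3_0\FF^6$&\\
3&$\SL_6$&$\wedge^3\FF^6$&\\
4&$\Spin_{11}$, $\Spin_{12}$&$\FF^{32}$&\\
5&$E_7$&$\FF^{56}$&\\
6&$\sO\times\SL_2$&$\FF^n\otimes\FF^2$&\\
7&$\SO_3\times\SL_m$&$\FF^3\otimes\FF^m$&$m\ge3$\\
8&$\Spin_5$, $\Spin_7$, $\Spin_{10}$&$\FF^5\oplus\FF^4$, \ $\FF^7\oplus\FF^8$, \ $\FF^{10}\oplus\FF^{16}$&\\
9&$\SL_4\times\SL_2$&$\wedge^2\FF^4\oplus(\FF^4\otimes\FF^2)$&\\
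10&$\SL_2\times\sU$&$\mathrm S^2\FF^2\oplus(\FF^2\otimes\sU)$&\\
11&$\SL_m\times\SL_3\times\SL_l$&$(\FF^m\otimes\FF^3)\oplus(\FF^{3(*)}\otimes\FF^l)$&$m,l\ge2$\\
12&$\SL_2\times\sU_1\times\sU_2\times\sU_3$&$\FF^2\otimes(\sU_1\oplus\sU_2\oplus\sU_3)$&\\
13&$\sU_1\times\SL_2\times\SL_2\times\sU_2$&$(\sU_1\otimes\FF^2_1)\oplus(\FF^2_1\otimes\FF^2_2)\oplus(\FF^2_2\otimes\sU_2)$&\\
14&$\SL_2\times\SL_n\times\SL_2$&$(\FF^2_1\otimes\FF^n)\oplus(\FF^{n(*)}\otimes\FF^2_2)$&$n\ge4$\\
15&$\SL_n$&$\FF^n\oplus\FF^n\oplus\FF^{n(*)}$&$n\ge3$\\
16&$\SL_n\times\SL_2\times\sU$&$\FF^{n(*)}\oplus(\FF^n\otimes\FF^2)\oplus(\FF^2\otimes\sU)$&$n\ge3$\\\hline
\end{tabular}
\end{table}

\begin{table}[!ht]\small
\caption{$G=\GL(V)$; in $\Sp_{2n}$ always $n\ge2$}\label{tA}
\begin{tabular}{|r|l|l|}\hline
No.&$K'$&$(a_1,\dots,a_s)$\\\hline
1&$\sU\times\sU\times\sU\times\sU$; \ $\sO\times\sU$; \ $\SL_n\otimes\SL_2$ ($n\ge3$); \ $(\SL_2,\FF^2\oplus\FF^2)$&$(2)$\\
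2&$\SL_n\times\SL_m\times\SL_l$ ($n,m,l\ge2$); \ $\Sp_{2n}\times\SL_1\times\SL_1$&$(3)$\\
3&$\Sp_{2n}\times\SL_2$ ($n\ge3$)&$(4)$\\
4&$\SL_n\times\SO_3$; \ $\SL_n\times\SL_2\times\SL_2$; \ $\SL_n\times\SL_1\times\SL_1\times\SL_1$&$(k)$, $k\ge3$\\
5&$\sU\times\sU\times\sU$; \ $\sO$&$(1,1)$\\
6&$\Sp_{2n}\times\SL_1$&$(1,2)$\\
7&$\SL_n\times\SL_m$ ($n,m\ge3$)&$(2,2)$\\
8&$\SL_n\times\SL_m$ ($n,m\ge2$)&$(1,1,1)$\\
9&$\Sp_{2n}$&$(2,2),(2,3),(1,1,2)$\\
10&$\SL_n\times\SL_1\times\SL_1$&$s=2$\\
11&$\SL_n\times\SL_3$ ($n\ge3$)&$s=2$, $a_1\ge2$\\
12&$\SL_n\times\SL_2$ ($n\ge2$)&$s=3$\\\hline
\end{tabular}
\end{table}

\begin{table}[!ht]\small
\caption{$G=\Sp_{2n}$}\label{tC}
\begin{tabular}{|r|l|l|l|}\hline
No.&$K^\sharp$&$(a_1,\dots,a_s)$&Note\\\hline
1&$\GL_1\times\GL_1$; \ $(\SL_2,\mathrm S^3\FF^2)$&$(2)$&$n=2$\\
2&$\GL_2$&$(1,1)$&$n=2$\\
3&$\GL_2\times\Sp_{2n-4}$; \ $\GL_1\times\Sp_2\times\Sp_{2n-4}$&$(n)$&$n\ge3$\\
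4&$\Sp_2\times\Sp_4\times\Sp_{2n-6}$&$(n)$&$n\ge5$\\
5&$\GL_n$; \ $\Sp_{2p}\times\Sp_{2q}\times\Sp_{2r}$ ($p,q,r\ge1$)&$(2)$&$n\ge3$\\
6&$\GL_1\times\Sp_{2n-2}$&$s=2$&\\
7&$\Sp_2\times\Sp_{2n-2}$&$s=3$&\\
8&$\Sp_4\times\Sp_{2n-4}$&$(1,n-1)$&$n\ge4$\\
9&$\Sp_6\times\Sp_{2n-6}$&$(n-1)$&$n\ge6$\\\hline
\end{tabular}
\end{table}

\begin{table}[!ht]\small
\caption{$G=\SO_d$, $n=\lfloor d/2\rfloor$}\label{tO}
\begin{tabular}{|r|>{\raggedright}p{9.4cm}|l|}\hline
No.&$K^\sharp$&$(a_1,\dots,a_s)$\\\hline
1&a product of groups from \eqref{listQ}, with three pieces in all&$(1)$\\
2&$(\SL_3,\mathfrak{sl}_3)$; \ $(\Sp_6,\wedge^2_0\FF^6)$; \ $(F_4,\FF^{26})$; \ $(\sO\times\FF^\times,\Omega(\FF^n))$&$(1)$\\
3&$(\Spin_7,\FF^7\oplus\FF^8)$; \ $(\SL_2\times\Sp_{2q},\mathrm S^2\FF^2\oplus\FF^2\otimes\FF^{2q})$; $(\GL_2\times\Sp_{2q},\Omega(\FF^2)\oplus\FF^2\otimes\FF^{2q})$; here $q\ge1$&$(1)$\\\hline
4&$\sO\times\sO$; \ $\GL_n\times\SO_1$&$(2)$\\
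5&$\SO_3\times\SO_{d-3}$&$(k)$, $3\le k<n$\\
6&$\SO_4\times\SO_{2n-4}$&$(n-1)$\\
7&$\SO_2\times\SO_{d-2}$&$s=2$, $2k<d$; \ $s=3$, $2k=d$\\
8&$\GL_5$&$(2,3)$\\
9&$\GL_6$&$(4)$\\
10&$G_2$&$(1,1,1)$\\
11&$G_2\times\SO_1$&$(2)$, $(3)$\\
12&$\Spin_7\times\SO_1$&$(1,3)$\\
13&$\Spin_7\times\SO_2$&$(1,1)$, $(4)$\\\hline
14&$\SO_2\times\SO_3\times\SO_q$; \ $\GL_2\times\SO_1\times\SO_q$; \ $G_2\times\SO_q$ ($q\ge5$ odd)&$(n)$\\
15&$\SO_2\times\SO_4\times\SO_q$ ($q\ge4$ even)&$(n)$\\
16&$\GL_2\times\GL_3$; \ $G_2\times\SO_1\times\SO_2$; \ $(\Sp_4\otimes\SL_2)\times\SO_2$&$(5)$\\
17&$\GL_4\times\SO_4$; \ $\Spin_7\times\SO_1\times\SO_3$; \ $\Spin_7\times\SO_2\times\SO_2$&$(6)$\\
18&$\Sp_6\otimes\SL_2$; \ $\Spin_7\times\GL_2$ (each on just one of the two components, specified in \S\,\ref{s_spin})&$(6)$\\\hline
\end{tabular}
\end{table}

For exceptional $G$, let $X(L)$ be the flag variety whose Levi subgroup has semisimple type $L$, and let $T_i$ denote an $i$-dimensional torus. Here we list all the groups, saturated or not. Their embeddings are specified in \S\,\ref{s_ex}.

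\begin{theorem}\label{thm_ex}
Let $G$ be exceptional. Then $c(K,X(L))=1$ if and only if $(G,L,K)$ occurs in Table~\ref{tE}.
\end{theorem}

\begin{table}[!ht]\small
\caption{Exceptional groups; in $A_4T_1$, $T_1$ is not the center of $A_4A_1T_1$}\label{tE}
\begin{tabular}{|c|l|l||c|l|l|}\hline
$G$&$L$&$K$&$G$&$L$&$K$\\\hline
$G_2$&$A_1$, $\tilde A_1$&$A_1\tilde A_1$&$F_4$&$C_3$&$C_3A_1$\\
&$\varnothing$&$A_2$&&$B_3$&$C_3A_1$, $D_4$\\\cline{1-3}
$E_6$&$D_5$&$A_2^3$, $B_3A_1T_1$, $B_4$, $A_5$,&&$A_2$, $\tilde A_2$&$B_4$\\\cline{4-6}
&&$D_4T_1$ (any $T_1$), $A_4T_2$, $A_4T_1$&$E_7$&$E_6$&$E_6$, $D_6$, $B_5T_1$, $D_5A_1T_1$\\
&$A_5$&$A_5A_1$, $C_4$, $B_4$&&$D_6$&$A_7$, $D_6A_1$, $B_5A_1$\\
&$D_4$&$F_4$, $D_5$&&$A_6$&$E_6$\\
&$A_4$&$D_5T_1$, $D_5$&&$D_5A_1$&$E_6T_1$\\\cline{4-6}
&$A_3A_1$, $A_2^2A_1$&$F_4$&$E_8$&$E_7$&$E_7A_1$, $D_8$, $B_7$\\\hline
\end{tabular}
\end{table}

Theorem~\ref{thm_mon} is proved in \S\,\ref{s_nil}. In \S\,\ref{s_tools} we set up the two methods used afterwards: passing to torus fixed points gives lower bounds, and slices give exact values. The classifications that we quote are collected in \S\,\ref{s_known}. Projective spaces are treated in \S\,\ref{s_mod}, the other classical flag varieties in \S\,\ref{s_cl}, and the exceptional ones in \S\,\ref{s_ex}.

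\subsection*{Basic notation and conventions}
We write $b(K)$ for the dimension of a Borel subgroup of $K$ modulo the kernel of the action. Thus $b(\SL_n)=n(n+1)/2-1$, $b(\Sp_{2n})=n(n+1)$ and $b(\SO_n)=\lfloor n^2/4\rfloor$. The symbol \ex xy records that a variety has dimension $x$ and the acting group has $b=y$. The variety of full flags in $R$ is $\Fl(R)$. Quotients are rational quotients, and finite coverings are ignored.

\section{Complexity and nilpotent orbits}\label{s_nil}

We use Vinberg's theorem \cite{Vin}: $\operatorname{tr.deg}\FF(Y)^B\le c(K,X)$ for every irreducible $B$-stable subvariety $Y\subset X$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm_mon}}]
Let $X=G/P$ and $c=c(K,X)$, and identify $\mathfrak g$ with $\mathfrak g^*$. It suffices to prove
\begin{equation}\label{eq_max}
c=\max\bigl\{\dim(\cO\cap\mathfrak b^\perp)-\tfrac12\dim\cO\ :\ \cO\subset\overline{\mathcal N(X)}\text{ a $G$-orbit}\bigr\}.
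\end{equation}
Let $\mathfrak n$ be the nilradical of $\mathfrak p$. The moment map $\mu\colon T^*X=G\times_P\mathfrak n\to\mathfrak g$ has image $\overline{\mathcal N(X)}$. Every subvariety of $\cO\cap\mathfrak n$ is isotropic for the Kirillov form $\omega_\cO$ \cite[1.3.30, 3.3.7]{CG}. Hence the fibers of $\mu$ over $\cO$ have dimension at most $\dim X-\frac12\dim\cO$. The set $\mu^{-1}(\mathfrak b^\perp)$ is the union of the conormal bundles of the $B$-orbits, so it has dimension at least $\dim X+c$. This gives ``$\le$'' in \eqref{eq_max}.

Conversely, stratify $X$ by smooth $B$-stable subvarieties $X_j$ with smooth quotient maps to smooth varieties $X_j/B$. By Vinberg's theorem, $\dim X_j/B\le c$. Let $Y$ be a component of $\cO\cap\mathfrak b^\perp$. Choose a smooth irreducible $\tilde Y\subset\mu^{-1}(Y)$ that dominates $Y$ and lies over one $X_j$. Restriction of covectors gives a map $\tilde Y\to T^*(X_j/B)$ compatible with the Liouville forms. So the symplectic form of $T^*X$ has rank at most $2c$ on $\tilde Y$.

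On $\tilde Y$ this form is $\pm\mu^*\omega_\cO$. Indeed, the contraction $\theta$ of $\omega_\cO$ with the Euler field satisfies $d\theta=\omega_\cO$ and $\theta([\xi,e])=\pm(e,\xi)$ for $e\in\cO$. It vanishes on subvarieties of the isotropic cone $\cO\cap\mathfrak n$. So its pullback to $G\times(\cO\cap\mathfrak n)$ is $\pm(e,g^{-1}dg)$, which is the Liouville form up to sign. Therefore $\omega_\cO$ has generic rank at most $2c$ on $Y$, and $\dim Y\le\frac12\dim\cO+c$.
\end{proof}

For $\GL(V)$, the order $\preccurlyeq$ is the reverse of the dominance order on the partitions with parts $a_1,\dots,a_s,d-k$ \cite[\S\,3]{AP1}. For $\Sp(V)$ and $\SO(V)$, the orbit $\mathcal N(X(k))$ corresponds to the largest admissible partition dominated by the transpose of $(k,k,d-2k)$ \cite[Theorem~7.3.3]{CM}. It follows that $\PP(V)\preccurlyeq X$ for every nontrivial flag variety $X$ of $\Sp(V)$. It also follows, for both groups in rank $n\ge3$, that
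\begin{equation}\label{eq_ord}
X(1)\preccurlyeq X(2)\preccurlyeq X\quad\text{for all nontrivial } X\ne X(1),X(n),
\end{equation}
since such an $X$ maps onto some $X(k)$ with $2\le k<n$ after reordering the $a_i$.

\section{Tools}\label{s_tools}

\subsection{Elementary bounds}
Clearly $c(K,X)\ge\dim X-b(K)$. For $K\subset K_1$, and for a dominant equivariant map $X\dashrightarrow Y$, one has
\begin{equation}\label{eq_el}
0\le c(K,X)-c(K_1,X)\le b(K_1)-b(K),\qquad 0\le c(K,X)-c(K,Y)\le\dim X-\dim Y.
\end{equation}
If flag varieties $X,Y$ have Levi subgroups $L_X,L_Y$, then restriction to the open Bruhat cells gives
\begin{equation}\label{eq_dual}
c(L_Y,X)=c(G,X\times Y)=c(L_X,Y).
\end{equation}
In the same way, $c(L_Y',X)=c(L_X,\hat Y)$ if $Y$ has Picard number one and $\hat Y$ is the affine cone over $Y$.

\subsection{Shrinking}
The following lemma uses a tangent space argument of Richardson \cite{Ric}.

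\begin{lemma}\label{lem_fix}
Let $S\subset K$ be a torus with centralizer $L$, and let $Y\subset X^S$ be an irreducible $L$-stable subvariety. Then $c(L,Y)\le c(K,X)$.
\end{lemma}

\begin{proof}
Choose $B\supset S$, so that $B\cap L$ is a Borel subgroup of $L$. For $y\in X^S$, the $S$-fixed part of $\mathfrak by$ is $(\mathfrak b\cap\mathfrak l)y$. Hence each $B$-orbit meets $X^S$ in finitely many $(B\cap L)$-orbits. Thus $c(L,Y)\le\operatorname{tr.deg}\FF(\overline{BY})^B$, and Vinberg's theorem applies.
\end{proof}

We say that an action \emph{shrinks} to any action obtained from it by the following steps. None of them increases complexity.

(S1) Enlarge the group, or pass to a stable subvariety or an equivariant image.

(S2) For an action on $\prod\PP(V_i)$, pass to the derived group of a Levi subgroup $L$ and to simple $L$-submodules of the $V_i$.

(S3) For an action on a classical flag variety, lower the rank of a factor $\GL_m$, $\Sp_{2m}$ or $\SO_m$ by splitting off a one-dimensional torus $S$, and replace $V$ by $V^S$. The loss of dimension may be charged to any of the $a_i$ or to the remaining part $d-k$ (resp.\ $d-2k$). Here $Y$ consists of flags in $V^S$ with the other weight spaces of $S$ inserted in prescribed places.

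An action is \emph{excluded} if it shrinks to one with data \ex xy, $x-y\ge2$. Its complexity is then at least~$2$.

\subsection{The center}
Let $B'$ be a Borel subgroup of $K'$, and let $Z_X$ be the connected kernel of the action of $Z$ on $X/B'$. Generic stabilizers for a torus action equal its kernel, so
\begin{equation}\label{eq_cen}
c(K,X)=c(K^\sharp,X)+\dim Z/CZ_X.
\end{equation}
The case $c(K^\sharp,X)=0$ gives Theorem~\ref{thm_cl}(a). It remains to find the saturated groups of complexity one and to show that $Z_X=Z_0$ for them.

Call an action \emph{tight} if $\dim X=b(K)+1$. Suppose that a saturated action is tight, or becomes tight after lowering the ranks of symplectic and orthogonal factors. Then $c\ge1$. If $c=1$, then $Z_X$ is central in $G$, because every smaller center yields an excluded action.

\subsection{Slices}
Suppose that $X$ is smooth and $K_x$ is parabolic with Levi subgroup $M$. The \emph{slice} is the $M$-module $N=T_xX/T_x(Kx)$. By Panyushev \cite{Pan2}, $X$ has the same complexity as the normal bundle of $Kx$. Hence
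\[
c(K,X)=c(M,N).
\]
For spherical actions this criterion is the main tool of \cite{AP3}. We freely replace $N$ by $N^*$. If $\mathfrak p$ is the nonnegative part of the grading defined by an element $h\in\mathfrak k$, then $M=Z_K(h)$ and $N^*=(\mathfrak g/\mathfrak k)_{>0}$.

\subsection{Elimination}\label{s_elim}
Gaussian elimination gives the following equivariant descriptions of quotients by Borel subgroups.

(E1) The quotient of $\PP(\FF^n\otimes R)$ by a Borel subgroup of $\SL_n$ is the variety of flags in $R$ of dimensions $1,\dots,\min(n,\dim R)$. The quotient of $\PP(\FF^2\otimes\sU)$ by a Borel subgroup of $\sU$ is $\PP^1$.

(E2) If $n\ge\dim R+\dim R'$, the quotient of $(\FF^n\otimes R)\oplus(\FF^{n*}\otimes R')$ by a Borel subgroup of $\GL_n$ is $\Fl(R)\times\Fl(R')\times(R\otimes R')$. If the inequality is strict, $\SL_n$ gives the same quotient.

We also need an observation on scalars.

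(E3) Let $\Gamma\times\prod H_i$ act on $\bigoplus V_i$, where $H_i$ is semisimple, has Borel subgroup $B_i$, and acts only on $V_i$. Suppose that $\Gamma$ has finite generic stabilizer on $\prod\PP(V_i)/B_i$. Let a torus act by scalars on each $V_i$ and preserve the generic $(\Gamma\times\prod B_i)$-orbits. Then it acts trivially on every $V_i$ that has a nonconstant $H_i$-invariant. Indeed, the element of $\Gamma$ that compensates its action ranges over a finite set.

\section{Known classifications used in the paper}\label{s_known}

For a semisimple group $H$ and a module $V=\bigoplus V_i$ with simple $V_i$, put $\bar c(V)=c(H,\prod\PP(V_i))$. This is the complexity of $V$ after adding all scalars on the $V_i$. It is additive over blocks, and $Z_V$ is the product of the tori $Z_W$ of the blocks. Let $I(V)$ be a basis of the rational characters of the torus of scalars that vanish on $Z_V$. For a reductive $M$ with $M'=H$, formula \eqref{eq_cen} becomes
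\begin{equation}\label{eq_I}
c(M,V)=\bar c(V)+|I(V)|-\rk\bigl(I(V)|_{Z(M)^0}\bigr).
\end{equation}

The blocks with $\bar c=0$ were classified in \cite{Kac,BR,Lea}. They are listed, together with $I(W)$, in \cite[\S\,5.1]{AP1}. The simple ones are
\begin{gather*}
\sU,\quad \sO,\quad \mathrm S^2\FF^n,\quad \wedge^2\FF^n,\quad (\Spin_9,\FF^{16}),\quad (\Spin_{10},\FF^{16}),\quad (G_2,\FF^7),\quad (E_6,\FF^{27}),\\
\SL_n\otimes\SL_m,\qquad \SL_n\otimes\Sp_{2m}\ \ (n\le3\text{ or }m=2).
\end{gather*}
All slices below are evaluated by \eqref{eq_I}, using that classification and Proposition~\ref{prop_mod}.

Inspection of the simple modules of dimension at most $\dim H$ \cite{AVE}, and of the $\SL_2$-modules, gives the next lemma.

\begin{lemma}\label{lem_small}
Let $V$ be a nontrivial simple module of a simple group $H$.

\textup{(a)} If $\dim V\le b(H)+3$, then $\bar c(V)=0$, or $V$ is in rows 1--5 of Table~\ref{tM}, or $V$ is one of $\mathrm S^4\FF^2$, $\mathfrak{sl}_3$, $(\Sp_6,\wedge^2_0\FF^6)$, $(F_4,\FF^{26})$.

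\textup{(b)} If $2\dim V\le b(H)+5$, then $V$ is of type $\sU$ or $\sO$.
\end{lemma}

The last four modules in (a) are orthogonal. The slices of their quadrics at the highest weight line are, respectively, two weights of a torus of rank $1$, three weights of a torus of rank $2$, and $\FF\oplus\FF^4$, $\FF\oplus\FF^8$ for $\FF^\times\times\SO_4$, $\FF^\times\times\Spin_7$. So these quadrics have complexity $1$. The slice of $\PP(V)$ has one more character, whence $\bar c(V)=2$.

We also quote sphericity of individual actions from \cite[Theorem~1.7]{AP1} and \cite[\S\,5]{HNOO}. Finally, \cite[Theorem~1]{Pon} and \eqref{eq_dual} say that, for $X\ne\PP(V)$, \emph{the Levi subgroups of classical groups acting with complexity one are exactly the Levi subgroups in Tables~\ref{tA}--\ref{tO}}.

\section{Actions on projective spaces}\label{s_mod}

Together with \eqref{eq_cen}, the following proposition proves Theorem~\ref{thm_cl} for $X=\PP(V)$.

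\begin{proposition}\label{prop_mod}
A block $V$ has $\bar c(V)=1$ if and only if it occurs in Table~\ref{tM}. In that case $Z_V$ is generated by the centers attached to the large factors, with $k=1$.
\end{proposition}

\begin{proof}
\emph{Step 1. The modules in the table.} None of them is spherical, so we need only $\bar c\le1$ and the torus $Z_V$.

In rows 1--5, $\PP(V)$ has an open orbit with connected stabilizer $1$, $\SL_3$, $\SL_3\times\SL_3$, $\SL_5$, $\SL_6$, $E_6$, respectively \cite{SK}. Adding a one-dimensional torus makes each of these a spherical subgroup \cite{Kr}. In row 6, (E1) leads to $X(1,1)$, a $\PP^1$-bundle over the $\sO$-spherical Grassmannian $X(2)$. In rows 1--6 there is a quartic invariant, so $Z_V=1$.

In rows 8 and 9 the first summand is the vector module of $\Spin_n$, $n=5,7,10,6$. The generic stabilizer of $B$ on it, and on its projectivization, is a Borel subgroup of $\Spin_{n-2}$. The second summand restricts to a spherical block with two summands and $|I|=2$. Hence $\bar c=1$ and $c(H,V)=3$, so $Z_V=1$.

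By (E1), rows 7 and 10--13 reduce to
\[
\SO_3:\Fl(\FF^3),\quad \SL_2:\PP^2\times\PP^1,\quad \SL_3:\Fl(\FF^3)^2,\quad \SL_2:(\PP^1)^3,\quad \SL_2^2:\PP^1\times\PP^3\times\PP^1.
\]
These actions are tight and have finite generic $B$-stabilizers. So $\bar c=1$, and (E2), (E3) give $Z_V$.

In rows 14--16 apply (E2) for $\GL_n$. Row 14 becomes the action of $\GL_2\times\GL_2$ on $\Fl(\FF^4)$ or on $\PP^1\times\PP^1\times(\FF^2\otimes\FF^2)$. Row 15 becomes the action of a three-dimensional torus on $\Fl(\FF^3)$ or on $\PP^1\times\FF^2$. So does row 16, since $\PP(\FF^2\otimes\sU)$ reduces the Borel subgroup of $\SL_2$ to its torus. Each of these actions has complexity $1$ (for $\Fl(\FF^4)$ use \eqref{eq_dual}), and its generic stabilizer is its one-dimensional kernel. If $\SL_n$ is large, this gives $Z_V$. If not, the action on $\prod\PP(V_i)$, with $\PP^1$ in place of $\PP(\FF^2\otimes\sU)$, is tight, and (E3) applies.

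\emph{Step 2. Simple $V$ with $\bar c(V)\le1$.} For simple $H$ use Lemma~\ref{lem_small}(a). If $H$ has at least three simple factors, the action shrinks to $\SL_3\otimes\SO_4$ \ex{11}{9}, unless it is $\SO_4\otimes\SL_2$.

Let $H$ have two factors. Enlarging either one to a special linear group and shrinking it to $\SL_2$ shows that the other satisfies the hypothesis of Lemma~\ref{lem_small}(b). Now exclude $\SL_3\otimes\SO_4$, $\SL_3\otimes\SO_5$ \ex{14}{11}, $\SL_4\otimes\Sp_6$ \ex{23}{21}, $\Sp_4\otimes\Sp_4$ \ex{15}{12}, $\Sp_4\otimes\SO_3$ \ex{11}{8} and $\SO_3\otimes\SO_3$ \ex84. Only spherical modules and rows 6, 7 remain.

\emph{Step 3. Blocks with $r\ge2$ summands and $\bar c\le1$.} Suppose that a summand $V_1$ is in rows 1--7. Another summand shares a simple factor with it, so the action shrinks to one on $\PP(V_1)\times Y$, where $Y$ is a nontrivial flag variety of that factor. In rows 1--5 this is excluded by dimension. In rows 6 and 7, Lemma~\ref{lem_fix} takes us to the tight modules $\SO_3\otimes\SL_2$ or $\SO_4\otimes\SL_2$ with $Y$ still nontrivial, which is excluded as well. So all summands are spherical.

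Join each summand to the simple factors acting on it. A cycle through $t\ge2$ summands shrinks to $\SL_2^t:(\PP^3)^t$ \ex{3t}{2t}, so this graph is a tree. Four connected summands with $t$ shared factors shrink to $\SL_2^t:(\PP^3)^{t-1}\times(\PP^1)^{5-t}$ \ex{2t+2}{2t}. Hence $r\le3$.

Suppose that some shared factor is not special linear. It cannot occur in a tensor product, by $\Sp_4\times\SL_2:\PP^7\times Y$ \ex{10}{8}. So $H$ is simple. Two copies of an orthogonal module shrink to two copies of $\SO_3$ \ex42 or $\SO_4$ \ex64. We also exclude three summands for $\Sp_4$ \ex96 and for $\Spin_8$ \ex{21}{16}, the module $\FF^9\oplus\FF^{16}$ \ex{23}{20}, two half-spin modules of $\Spin_{10}$ \ex{30}{25}, and two summands for $E_6$ \ex{52}{42}. Only spherical modules and row 8 remain.

Now let all shared factors be special linear. The action $\SL_3\times\Sp_4:\PP^{11}\times\PP^2$ \ex{13}{11} shows that symplectic factors occur only in summands $\FF^2\otimes\sU$.

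If $\mathrm S^2\FF^n$ is a summand, then $n=2$, by $\SL_3:\PP^5\times\PP^2$ \ex75. Also $r=2$, by $\SL_2:\PP^2\times\PP^1\times\PP^1$ \ex42 and $\SL_2^2:\PP^2\times\PP^3\times\PP^1$ \ex64. This gives row 10.

If $\wedge^2\FF^n$ ($n\ge4$) is a summand, then $r=2$, by $\SL_4:\PP^5\times\PP^3\times\PP^3$ \ex{11}{9} and $\SL_4\times\SL_2:\PP^5\times\PP^7\times\PP^1$ \ex{13}{11}. Two exterior squares shrink to two copies of $\SO_6$. So the other summand is $\FF^{n(*)}\otimes\FF^m$. The value $m=1$ is spherical, while $(n,m)=(4,3)$ \ex{16}{14} and $(5,2)$ \ex{18}{16} are excluded. This leaves row 9.

In the remaining cases every summand has the form $\FF^{n(*)}\otimes\sU$. Let $r=2$ and let $V$ be nonspherical. Then $V=(\FF^m\otimes\FF^n)\oplus(\FF^{n(*)}\otimes\FF^l)$ with $n\ge3$ and $m,l\ge2$. Excluding $(m,n,l)=(2,4,3)$ \ex{18}{16} leaves rows 11 and 14.

Let $r=3$. If one $\SL_n$ acts on all the summands, then $\SL_3\times\SL_2:\PP^2\times\PP^2\times\PP^5$ \ex97 leaves rows 12 and 15. Otherwise the summands form a path. Then $\SL_3^2:\PP^2\times\PP^8\times\PP^2$ \ex{12}{10} and $\SL_2\times\SL_3\times\SL_2:\PP^5\times\PP^5\times\PP^1$ \ex{11}{9} leave rows 13 and 16.
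\end{proof}

\section{Proof of Theorem~\ref{thm_cl}}\label{s_cl}

From now on $K$ is saturated, and $X$ is neither a point nor $\PP(V)$.

\subsection{The general linear group}
The variety $X$ is the quotient of $V\otimes\FF^k$ by the parabolic subgroup $P_{\mathbf a}\subset\GL_k$ of type $(a_1,\dots,a_s)$ \cite[\S\,4.3]{AP1}. Put $w_k(W)=c(K,W\otimes\FF^k)$, where $K$ acts trivially on $\FF^k$. This number is additive over blocks. Since $K$ contains the scalars,
\begin{equation}\label{eq_w}
c(K,X)\ge w_k(V)-(\dim P_{\mathbf a}-1),
\end{equation}
with equality exactly when $P_{\mathbf a}/\FF^\times$ has finite generic stabilizer on $(V\otimes\FF^k)/B$. The inequality $w_k(W)\ge k\dim W-b$, applied after lowering ranks, gives these lower bounds:
\[\small
\begin{array}{c|cccccccccc}
&\SL_1&\SL_2&\SL_{\ge3}&\Sp_4&\Sp_{\ge6}&\SO_3&\SO_4&\SO_{\ge5}&\Spin_7&\SL_{\ge3}\otimes\SL_2\\\hline
w_2&1&1&1&1&1&3&3&3&3&4\\
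w_3&2&3&3&5&5&6&7&8&11&10\\
w_4&3&5&6&9&11&&&&&
\end{array}
\]

\emph{Necessity.} Let $c(K,X)\le1$. Then $\bar c(V)\le1$ by Theorem~\ref{thm_mon}. Either $X\succcurlyeq X(2)$, or $d=3$ and $X=X(1,1)$. In both cases $w_2(V)\le4$.

We claim that the blocks are among $\sU$, $\sO$, $\SL_n\otimes\SL_2$ and $(\SL_2,\FF^2\oplus\FF^2)$. For a simple summand of a simple group use Lemma~\ref{lem_small}(b). The other tensor products with $\bar c\le1$ shrink to $\SL_3\otimes\SL_3$, $\Sp_4\otimes\SL_2$, $\SO_3\otimes\SL_2$ or $\SO_4\otimes\SL_2$, all of which have $w_2\ge7$. If two summands share a factor of rank at least $2$, we pass to a Levi subgroup of type $\SL_3$ or $\Sp_4$ and get $w_2\ge12-7$ or $w_2\ge16-8$. For a shared $\SL_2$, the modules $\FF^2\oplus\mathrm S^2\FF^2$, $\FF^2\oplus(\FF^2\otimes\FF^2)$ and $(\FF^2)^{\oplus3}$ have $w_2\ge6$, while $w_2(\FF^2\oplus\FF^2)\ge4$. This proves the claim.

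For $X(2)$ the bound $w_2\le4$ now leaves row 1 of Table~\ref{tA} and spherical actions. For $X(1,1)$ the bound $w_2\le3$ leaves row 5 and spherical actions. For the other varieties we may assume that $K$ is not a Levi subgroup.

Let $X=X(k)$ with $k\ge3$. Then $X\succcurlyeq X(3)$ gives $w_3\le9$. So $K'$ is $\Sp_{2n}$, $\SO_n$, $\SL_n\times\SO_3$, $\Sp_{2n}\times\SL_m$ or $\Sp_{2n}\times\SL_1\times\SL_1$. If $k\ge4$, then $w_4\le16$. This removes the last group, and removes $\Sp_{2n}\times\SL_m$ for $n,m\ge3$. If $k\ge5$, then $\Sp_{2n}\times\SL_2$ shrinks to the case $n=4$, $k=5$ \ex{25}{23}. The nonspherical actions that remain are in rows 2--4.

Let $s\ge2$ and $X\ne X(1,1)$, so that $w_2\le3$. If $d=4$, then $K'$ is $\Sp_4$, which is spherical, or $\SO_4$ \ex64. If $d\ge5$, then $X\succcurlyeq X(1,2)$ gives $w_3\le7$, so $K'$ is $\Sp_{2n}\times\SL_1$ or $\Sp_{2n}$. For the first group, every $X\ne X(1,2)$ lies above $X(1,1,1)$, or above $X(1,3)$ with $n\ge3$. There \eqref{eq_w} gives $7-5$ and $14-12$, leaving row 6.

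For $\Sp_{2n}$ we use \cite[Propositions~4.14, 4.16]{AP1} and their proofs. They show that the generic stabilizers of $B$ on $X(1)$ and $X(2)$ are Borel subgroups of $\FF^\times\times\Sp_{2n-2}$ and $\SL_2\times\Sp_{2n-4}$. Thus the case $a_1=1$ reduces to $\Sp_{2n-2}\times\SL_1$ on $X(a_2,\dots,a_s)$, and complexity one occurs exactly for $X(1,1,2)$. For $a_1\ge2$ we exclude $\Sp_{10}$ on $X(2,4)$ \ex{32}{30} and $X(3,3)$ \ex{33}{30}, and $\Sp_8$ on $X(2,2,2)$ \ex{24}{20}. This leaves row 9.

\emph{Sufficiency.} No action in Table~\ref{tA} is spherical, by \cite{AP1}. We check $c\le1$ for the groups that are not Levi subgroups.

By (E1), the products of groups $\sU$ in rows 1 and 5 reduce to four points of $\PP^1$ modulo $\operatorname{PGL}_2$, and to three points modulo its Borel subgroup. As $X(2)$ is $\sO$-spherical, \eqref{eq_w} shows that $w_2(\sO)=3$, with finite generic stabilizer in $\operatorname{PGL}_2$. This settles $\sO\times\sU$ and $\sO$. For $\SL_n\otimes\SL_2$, (E1) gives $\Fl(\FF^2\otimes\FF^2)$, where $\SO_4$ has an open orbit and our group has codimension one in $\SO_4$. For $\FF^2\oplus\FF^2$ the slice is $\mathrm S^2\FF^2\oplus\FF$.

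In row 2, apply \eqref{eq_el} with the spherical group $\Sp_{2n}\times\GL_2$. Row 6 follows, because the variety of $3$-planes in $V\oplus\FF$ modulo $\FF^\times$ is $X(2,1)$. In row 4 the slice for $\SL_n\times\SO_3$ is $\FF^k\otimes\FF^3$. In row 3, project to the Grassmannian of $4$-planes $W\subset\FF^{2n}$. The generic stabilizer acts on $W$ as a Borel subgroup of $\SL_2\times\SL_2$ \cite[4.14, 4.15]{AP1}, and the fiber $W^*\otimes\FF^2$ has complexity $1$. Finally, $X(2,2)$ and $X(2,3)$ in row 9 reduce to $\SL_2\times\Sp_{2n-4}$ on $X(2)$ and $X(3)$, where $\GL_2\times\Sp_{2n-4}$ is spherical.

\emph{The center.} By (E2), $Z_0\subset Z_X$. In rows 1--3 and 5--8, equality holds in \eqref{eq_w}. If a block $W$ is not the natural module of a large factor, then in the cases with several blocks $W\otimes\FF^k$ has a $K'$-invariant, namely a minor or a scalar product. So (E3) gives $Z_X=Z_0$ in those cases. For simple $V$ there is nothing to prove, and the action for $\FF^2\oplus\FF^2$ is tight.

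In rows 4 and 10--12, the finitely many actions with $n\le k$ are tight. If $n>k$, then either $Z_0=Z$, or $X\succcurlyeq X_0$ for a variety $X_0$ such that $(K,X_0)$ is in row 1, 2 or 5. In the latter case Theorem~\ref{thm_mon} and \eqref{eq_cen} give $Z_X\subset Z_{X_0}=Z_0$.

\subsection{The symplectic group}
Let $d=2n$ and $c(K,X)\le1$. Then $c(K,\PP(V))\le1$. The nontrivial symplectic blocks with $\bar c\le1$ are $\FF^{2p}$, $\Omega(\sU)$, rows 1--6 of Table~\ref{tM}, and $\FF^2\oplus\Omega(\FF^2)$. The last is excluded by $\GL_2:\PP^5$ \ex53. So $K$ is a product of groups acting on single pieces.

For $n=2$, the proper subgroups that are not Levi subgroups are $\Sp_2\times\Sp_2$ and $(\SL_2,\mathrm S^3\FF^2)$. The first is spherical on every $X$. The second has complexity $1$ on $X(2)$, since $\mathcal N(X(2))=\mathcal N(\PP(V))$, and is excluded on $X(1,1)$ \ex42.

Let $n\ge3$. By \eqref{eq_ord}, either $X=X(n)$ or $X\succcurlyeq X(2)$. For a piece of dimension $2m$, the two corresponding Grassmannians have dimensions $m(m+1)/2$ and $4m-5$. Both exceed $b+1$ for rows 2--5 of Table~\ref{tM}, for $\SO_3\otimes\SL_2$ and $\SO_4\otimes\SL_2$, and for $\Sp_4\times\FF^\times$ on $\Omega(\FF^4)$. The same holds for $\SL_2\times\Sp_2$ on $\mathrm S^3\FF^2\oplus\FF^2$. Hence $K$ is a product of groups $\GL_m$ and $\Sp_{2m}$.

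\emph{Case 1: $X=X(n)$.} We exclude
\begin{gather*}
\GL_1\times\GL_2,\ \ \GL_1^2\times\Sp_2\ \ex64,\qquad \Sp_2^4,\ \ \GL_3\times\Sp_2\ \ex{10}{8},\qquad \GL_2\times\Sp_2^2\ \ex{10}{7},\\
\GL_1\times\Sp_4^2\ \ex{15}{13},\qquad \Sp_4^3\ \ex{21}{18},\qquad \Sp_2\times\Sp_6^2\ \ex{28}{26}.
\end{gather*}
Choose Lagrangian subspaces $W_i$ in the pieces, stable in the case of a factor $\GL$. At $\bigoplus W_i$ we have $M=\prod\GL(W_i)$. The slice is the sum of all $W_i\otimes W_j$ ($i<j$) and of $\mathrm S^2W_i$ for the factors $\GL$. For the remaining groups it has complexity $1$ in rows 3 and 4 of Table~\ref{tC}, and $0$ otherwise.

\emph{Case 2: $X\succcurlyeq X(2)$.} On $X(2)$ we exclude $\Sp_2^4$ \ex{11}{8}, and $\GL_2\times\Sp_2$, $\GL_1\times\Sp_2^2$ \ex75. Apart from Levi subgroups, only products of two or three symplectic groups remain.

For three factors, all $X\ne X(2)$ are excluded by $\Sp_2^2\times\Sp_4:X(3)$ \ex{12}{10} and by $\Sp_2^3$ with $s=2$ \ex86. On $X(2)$ take the point $\langle e_1,e_2\rangle$, where $e_i$ is a highest vector of the $i$-th piece and has weight $\varepsilon_i$. The slice is $\FF\oplus\FF^{2p-2}\oplus\FF^{2q-2}\oplus\FF^{2r}\oplus\FF^{2r}$, with $I=\{\varepsilon_1+\varepsilon_2,\varepsilon_1,\varepsilon_2\}$. So $c=1$.

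Let $K=\Sp_{2p}\times\Sp_{2q}$ with $p\le q$, so that $\mathfrak g/\mathfrak k=\FF^{2p}\otimes\FF^{2q}$. Suppose that $p=1$. For $k<n$ the slice is $\bigoplus\FF^{a_i}\otimes\FF^2$. For $k=n$ it is $\FF^{a_s-1}\oplus\bigoplus_{i<s}\FF^{a_i}\otimes\FF^2$, with $\Sp_2$ replaced by its torus. By (E1), $c=\max(0,s-2)$.

Suppose that $p\ge2$. We exclude $\Sp_4^2$ on $X(1,2)$ and $X(2,2)$ \ex{14}{12}, and $\Sp_6^2$ on $X(4)$ and $X(1,5)$ \ex{26}{24}. The variety $X(1,1)$, and the varieties $X(k)$ with $k\le3$ or $p=2$, are spherical \cite{HNOO}. Only rows 8 and 9 remain. Their slices are $\FF^2\otimes(\FF^{q-1}\oplus\FF\oplus\FF)$ and $\FF^3\otimes(\FF^{q-1}\oplus\FF^2)$, with all scalars present. These are rows 12 and 11 of Table~\ref{tM}.

\emph{The center.} For $\GL_n$ on $X(2)$ the slice is $\mathrm S^2\FF^2\oplus(\FF^2\otimes\FF^{n-2})$. Its complexity stays $1$ for $\SL_n$ exactly when $n\ge5$, that is, when $\SL_n$ is large. All other actions in Table~\ref{tC} with $Z\ne1$ are tight for the least $n$.

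\subsection{Quadrics}\label{s_quad}
Let $G=\SO(V)$ and $X=X(1)$. Let $V_1,\dots,V_r$ be the pieces, with quadratic forms $f_i$.

For $r\ge2$, the map $v\mapsto([v_1],\dots,[v_r];\,f_1(v):\dots:f_r(v))$ is generically finite from $X$ onto $\prod\PP(V_i)\times\PP^{r-2}$. The group acts trivially on the last factor. Hence
\[
c(K,X)=\bar c(V)+r-2.
\]
The orthogonal modules with $\bar c=0$ are built from \eqref{listQ}. The orthogonal blocks in Table~\ref{tM} with at most two pieces are those in row 3 of Table~\ref{tO}. This gives rows 1 and 3. The same map computes $Z_X$ from $Z_V$. In these modules $Z_V$ comes only from the pieces $\Omega(\FF^m)$ of $\GL_m$ with $m\ge3$, so $Z_X=Z_0$.

If $V=\Omega(W)$, then $X/Z$ is the incidence variety in $\PP(W)\times\PP(W^*)$. By the result for $X(1,1)$ in type $A$, the complexity is $0$ for $\sU$, is $1$ for $\sO$, and is larger otherwise. For $\sO$, the ratio of the invariant quadratic forms on $W$ and $W^*$ shows that $Z_X=1$.

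Let $V$ be simple. For simple $K$ use Lemma~\ref{lem_small}(a) and the paragraph after it. Otherwise $V$ is a tensor product. We exclude $\SO_p\otimes\SO_q$ with $p,q\in\{3,4\}$ (\ex74, \ex{10}{6}, \ex{14}{8}) and $\Sp_4\otimes\Sp_4$ \ex{14}{12}. Thus $V=W\otimes\FF^2$, where $W$ is a symplectic module of a simple group. Lemma~\ref{lem_small}(b) then gives the spherical case $\Sp_{2m}\otimes\SL_2$.

\subsection{Orthogonal flag varieties above $X(2)$}\label{s_mid}
Let $X\ne X(1),X(n)$ and $c(K,X)\le1$. By \eqref{eq_ord}, $K$ is one of the groups of complexity at most one in \S\,\ref{s_quad}, and $c(K,X(2))\le1$. On $X(2)$, which has dimension $2d-7$, we exclude the following.

\begin{itemize}
\item Three pieces. These shrink to three factors $\SO_m$, at most one of them $\SO_1$, with $d=7$, $b\le5$ or $d=8$, $b\le7$.
\item Two pieces sharing a factor: $\Spin_8$ \ex{25}{16}, $\Spin_7$ \ex{23}{12}, and the least members of the three series with a shared $\SL_2$ (\ex96, \ex74, \ex95).
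\item The pieces $\mathfrak{sl}_3$ \ex95, $\wedge^2_0\FF^6$ \ex{21}{12}, $\FF^{26}$ \ex{45}{28}, $\FF^{16}$ \ex{25}{20} and $\Sp_6\otimes\SL_2$ \ex{17}{14}.
\item The pieces $\Omega(W)$ for $\Sp_4$ \ex97, $\SO_4$ \ex95 and $\SO_5$ \ex{13}{7}.
\item $\GL_2\times\SO_3$ \ex75; \ $\GL_2\times\SO_4$ and $\GL_3\times\SO_2$ \ex97; \ $G_2\times\SO_q$ for $q=2,3$ (\ex{11}{9}, \ex{13}{10}); \ $(\Sp_4\otimes\SL_2)\times\SO_q$ for $q=1,2$ (\ex{11}{8}, \ex{13}{9}).
\end{itemize}
Triality takes $\Spin_7$ and $\Sp_4\otimes\SL_2$ to $\SO_7$ and $\SO_3\times\SO_5$. The group $\SO_{d-1}$ is spherical on every $X$. Apart from Levi subgroups, three cases remain.

\emph{Case 1: $K=\sO\times\sO$.} Projection maps $X(2)$ dominantly, with one-dimensional fibers, to the product of the Grassmannians of planes in the two pieces. That product is spherical, so $c\le1$. Equality holds, since the action shrinks to a tight one with $d\le8$.

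Let $K=\SO_p\times\SO_q$ with $3\le p\le q$. For $d=2n$ we identify $X(1,n-1)$ with $X(n-1)$. All other cases with $s\ge2$ shrink to $d=7$ \ex86, or to $d=8$ with $\dim X\ge10$ and $b=8$. Next we exclude $\SO_4\times\SO_5$ \ex{12}{10}, $\SO_4\times\SO_6$ \ex{15}{13} and $\SO_5^2$ \ex{15}{12} on $X(3)$. We also exclude $\SO_5^2:X(4)$ \ex{14}{12} and $\SO_6^2:X(5)$ \ex{20}{18}. Only rows 5 and 6 remain.

In row 5 the slice is $\FF^k\otimes\FF^3$ if $2k\le q$. Otherwise it is $\FF^{k-1}\otimes(\FF_\varepsilon\oplus\FF_0)\oplus\FF_\varepsilon$, where subscripts are characters. In row 6 it is $(\FF^{k-1})^{\oplus3}$ with independent characters. All three have complexity $1$.

If one factor is $\Spin_7$, comparison with $\SO_8$ leaves, besides $X(2)$, only $\Spin_7\times\SO_3$ \ex{18}{14} and $\Spin_7\times\SO_4$ \ex{20}{16}. Both are excluded.

\emph{Case 2: $K=\Spin_7\times\SO_q$, $q=1,2$.} For $q=1$, the bound $\dim X\le13$ leaves $X(2)$, $X(3)$, $X(1,1)$ and $X(1,3)$. At the $B$-fixed points of $X(3)$ and $X(1,1)$, we have $M'=\SL_2$ and the slice is $\FF^2\oplus\FF\oplus\FF$, with independent characters on the two lines. So these varieties and $X(2)$ are spherical. The action on the $\PP^1$-bundle $X(3,1)\to X(3)$ is tight, so it has complexity $1$.

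For $q=2$, the bound $\dim X\le14$ leaves $X(2)$, $X(1,1)$ and $X(4)$. The quotient $X(2)/\SO_2$ is the Grassmannian of planes in $\FF^8$, which is $\Spin_7$-spherical. Hence the tight action on $X(1,1)$ has complexity $1$. The group $\Spin_7$ is transitive on one family of maximal isotropic subspaces of $\FF^8$. A member of this family decomposes under the Levi subgroup of its stabilizer as
\begin{equation}\label{eq_W1}
W_1=\FF_{3t}\oplus\FF^3_t.
\end{equation}
The slice of $X(4)$ at $W_1$ is $W_1\otimes(\FF_u\oplus\FF_{-u})$. Here $I=\{3t+u,3t-u,2u\}$, so $c=1$.

\emph{Case 3: $K=G_2$, $d=7,8$.} Here $\mathfrak g/\mathfrak k$ consists of $d-6$ copies of $\FF^7$. For $d=7$ and $s=2$, the slices are $\FF\oplus\FF$ with independent weights and the $\GL_2$-module $\FF^2\oplus\wedge^2\FF^2$. They are spherical, so the tight action on the full flag variety has complexity $1$. For $d=8$, only $X(2)$ and $X(3)$ have dimension at most $9$, and they have the same Richardson orbit. The slice of $X(2)$ is the $\GL_2$-module $\FF^2\oplus\FF^2$, of complexity $1$.

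\emph{The center.} For $\GL_n\times\SO_1$ on $X(2)$ the slice is $\wedge^2\FF^2\oplus\FF^2\oplus(\FF^2\otimes\FF^{n-2})$. So $\SL_n$ has complexity $1$ exactly when $n\ge5$. Rows 8, 9 and 13 are tight. Row 7 shrinks to a tight action on the full flag variety of $\SO_5$ or $\SO_6$.

\subsection{Spinor varieties}\label{s_spin}
Let $d=2n\ge10$ and $X=\SV=X(n)$, of dimension $n(n-1)/2$.

\begin{lemma}\label{lem_spin}
Let $p+q=d$, $q\ge2$ and $K_1\subset\SO_p$. Then $c(K_1\times\SO_q,\SV)=c(K_1,Y_q)$. Here $Y_q$ is the flag variety $X(\frac{p-q}2,1,\dots,1)$ of $\SO_p$, with $\lfloor q/2\rfloor$ ones, if $q<p$. It is the full flag variety of $\SO_p$ if $q\ge p$.
\end{lemma}

\begin{proof}
Let $q\le p$. A generic $W\in\SV$ amounts to an isotropic subspace $E=W\cap\FF^p$ of dimension $(p-q)/2$ together with an anti-isometry $E^\perp/E\to\FF^q$. Modulo a Borel subgroup of $\SO_q$, the anti-isometry is a full isotropic flag in $E^\perp/E$.

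For $q>p$, exchange the two spaces. A Borel subgroup of $\SO_q$ has an open orbit on the subspaces $E\subset\FF^q$. Its stabilizer induces a Borel subgroup of $\SO(E^\perp/E)$, and the same argument applies.
\end{proof}

Call a group \emph{standard} if it is a product of groups $\SO_m$ and $\GL_m$. For $p\ge7$, the values $c(K_1,Y_q)\le1$ are known from \S\,\ref{s_mid}. For $p\le6$, $Y_q$ is the full flag variety. Every saturated subgroup is spherical on it if $p\le4$, and the cases $p=5,6$ are those of $\Sp_4$ and $\SL_4$. We read off two facts for saturated $K_1$.

First, $c(K_1,Y_q)=1$ exactly in the following cases, subject to $p+q\ge10$ being even:
\[
\begin{array}{ll}
q=2:&\SO_3\times\SO_{p-3},\quad \SO_4\times\SO_{p-4},\quad G_2\times\SO_1,\quad \Sp_4\otimes\SL_2,\quad \Spin_7\times\SO_2;\\
q=3:&\SO_2\times\SO_{p-2},\quad \Spin_7\times\SO_1;\\
q=4:&\SO_2\times\SO_{p-2},\quad \GL_4;\\
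q\ge5:&\SO_2\times\SO_3,\quad \GL_2\times\SO_1,\quad \SO_2\times\SO_4,\quad G_2.
\end{array}
\]
This settles all groups $K=K_1\times\SO_q$ with $q\ge2$. It gives rows 14--17, except for $\GL_2\times\GL_3$.

Second, if $K_1$ is not standard and $c(K_1,Y_q)\le1$, then
\begin{equation}\label{eq_star}
\begin{gathered}
K_1=G_2\text{ or }\Spin_7;\quad\text{or }q=3,\ K_1=\Spin_7\times\SO_1;\\
\text{or }q=2,\ K_1\in\{G_2\times\SO_1,\ \Sp_4\otimes\SL_2,\ \Spin_7\times\SO_2\}.
\end{gathered}
\end{equation}
Now let $c(K,\SV)\le1$. Then \eqref{eq_star} applies to the image of $K$ on any sum of pieces of codimension $q\ge2$.

\emph{Case 1: a piece $V_1$ has dimension $d_1\ge d-1$.} If $V_1=\Omega(W)$, then $b(K')\ge n(n-1)/2-2$. A tensor product $W$ has $b(K')\le n(n+2)/8+1$, which is too small. For simple $K'$, Lemma~\ref{lem_small}(b) and the same inequality leave $K=\GL_n$, which is spherical.

If $V_1$ is simple, then $b(K)\ge n(n-1)/2-1\ge d_1-1$. For simple $K$, Lemma~\ref{lem_small}(a) and this inequality leave only $\SO(V_1)$, which is transitive. Tensor products whose factors both have dimension at least $3$ satisfy $b\le d_1^2/18$, which is too small. Finally, $K\subset\Sp_n\otimes\SL_2$ forces $n=6$ and $K=\Sp_6\otimes\SL_2$.

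For that group, let $E\subset\FF^6$ be Lagrangian. The slice at $E\otimes\FF^2$ is $\wedge^2E\otimes\mathrm S^2\FF^2$, of complexity $1$. The other component contains $\FF^6\otimes e$, where the slice is $\wedge^2_0\FF^6$, of complexity $2$.

\emph{Case 2: all pieces have codimension at least $2$.} Suppose that two pieces share a simple factor. By \eqref{eq_star}, their sum has codimension at most $1$, and $K$ acts on each as $\SO_m$, $\GL_m$, $G_2$ or $\Spin_7$. A shared $\SL_2$ would give $d\le9$. So $K'$ is simple, and the smaller piece has dimension $m\ge5$. But then $b(K)\le m^2/4+1$ and $\dim\SV\ge m(m-1)/2$, which is impossible.

So $K$ is a product over the pieces, and we may assume that it has no factor $\SO_q$ with $q\ge2$. If $K$ is standard, it is a product of groups $\GL_m$ with $m\ge2$. Excluding $\GL_2\times\GL_4$ \ex{15}{13} and $\GL_3^2$ \ex{15}{12} leaves $\GL_2\times\GL_3$. This action is tight, and comparison with the spherical group $\SO_4\times\GL_3$ gives $c=1$.

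Otherwise $K$ has a factor $G_2$ or $\Spin_7$. If there were three or more pieces, we could join its piece to the smallest other piece. By \eqref{eq_star} the rest would have dimension $2$ or $3$, giving a factor $\SO_2$ or $\SO_3$. So there are two pieces. Excluding $G_2^2$ \ex{21}{16}, $\Spin_7^2$ \ex{28}{24} and $\Spin_7\times\GL_3$ \ex{21}{18} leaves $\Spin_7\times\GL_2$.

Take $W_1$ as in \eqref{eq_W1}. At $W_1\oplus\FF^2$ the slice $(W_1\otimes\FF^2)\oplus\wedge^2\FF^2$ is spherical. On the other component the slice is $W_1\otimes(\FF_u\oplus\FF_v)$, with $I=\{3t+u,3t+v,u-v\}$, so $c=1$. For $K'$ we have $u=v$ and $c=2$, so $Z_X=1$.

Rows 14--17 are tight for the least $q$, so $Z_X=1$ there too. This completes the proof of Theorem~\ref{thm_cl}.\qed

\section{Proof of Theorem~\ref{thm_ex}}\label{s_ex}

\subsection{The candidates}
We start from Dynkin's lists of maximal connected reductive subgroups \cite{Dyn} and descend as long as $b(K)\ge\dim X-1$ for some $X$. The proper saturated subgroups obtained in this way are listed below with $b(K)$. The relevant varieties $X(L)$ are listed with their dimensions.

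\begin{center}\small
\begin{tabular}{|c|>{\raggedright}p{7.6cm}|>{\raggedright\arraybackslash}p{5.6cm}|}\hline
$G$&$K$&$L$\\\hline
$G_2$&$A_2$ (5), $A_1\tilde A_1$ (4)&$A_1$, $\tilde A_1$ (5); $\varnothing$ (6)\\
$F_4$&$B_4$ (20), $D_4$ (16), $C_3A_1$ (14)&$C_3$, $B_3$ (15); $A_1\tilde A_2$, $A_2\tilde A_1$, $B_2$ (20); $A_2$, $\tilde A_2$ (21)\\
$E_6$&$F_4$ (28), $D_5T_1$ (26), $A_5A_1$ (22), $A_5T_1$, $B_4T_1$ (21), $C_4$ (20), $D_4T_2$ (18), $A_4A_1T_1$ (17), $A_4T_2$ (16), $B_3A_1T_1$, $A_2^3$ (15)&$D_5$ (16); $A_5$ (21); $D_4$ (24); $A_4A_1$ (25); $A_4$ (26); $A_3A_1$, $A_2^2A_1$ (29)\\
$E_7$&$E_6T_1$ (43), $D_6A_1$ (38), $D_6T_1$ (37), $A_7$ (35), $B_5A_1$ (32), $B_5T_1$ (31), $F_4A_1$ (30), $F_4T_1$ (29), $A_6T_1$, $D_5A_1T_1$ (28), $D_5T_2$ (27)&$E_6$ (27); $D_6$ (33); $A_6$, $D_5A_1$ (42); $D_5$ (43)\\
$E_8$&$E_7A_1$ (72), $E_7T_1$ (71), $D_8$ (64), $B_7$ (56)&$E_7$ (57)\\\hline
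\end{tabular}
\end{center}
The groups of maximal rank are subsystem subgroups. The groups $F_4,C_4\subset E_6$ and $F_4A_1\subset E_7$ are maximal. The others come from $\SO_9\subset\SO_{10}$, $\SO_7\times\SO_3\subset\SO_{10}$, $\SO_{11}\subset\SO_{12}$ and $\SO_{15}\subset\SO_{16}$, or from replacing $A_1$ by its torus. The unsaturated groups in Table~\ref{tE} arise from these by reducing the center.

\subsection{Adjoint varieties}
Let $X$ be the adjoint variety of $G$ and let $h\in\mathfrak k$ be the coroot of a long root, taken in the factor $A_1$ if there is one. The following pairs $(G,K)$ have slices of complexity one, by Table~\ref{tM}:
\[
\begin{array}{ll@{\qquad}ll}
(G_2,A_1\tilde A_1):&\mathrm S^3\FF^2,&(E_7,D_6A_1),\ (E_7,B_5A_1),\ (E_8,D_8):&\FF^{32},\\
(F_4,C_3A_1),\ (E_6,C_4):&\wedge^3_0\FF^6,&(E_8,B_7),\ \text{with }M'=B_5A_1:&\FF^{32}\oplus\FF^2,\\
(E_6,A_5A_1),\ (E_7,A_7):&\wedge^3\FF^6,&(E_8,E_7A_1):&\FF^{56}.
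\end{array}
\]
Replacing $A_1$ by $T_1$ adds a line to the slice without changing $M$, which gives $c=2$.

\subsection{The other slices}
These are listed in Table~\ref{tS}. There $t$ is the character dual to $h$, and $t,u$ are independent. In the rows for subgroups of $D_6A_1\subset E_7$, the characters $\varepsilon$ and $\omega$ are the highest weights of the natural modules of $D_6$ and $A_1$. In those rows $\chi$ is the character of $\SO_2\subset\SO_{12}$, and $t$ is proportional to $\varepsilon+\omega$.

\begin{table}[!ht]\small
\caption{Slices for exceptional groups}\label{tS}
\begin{tabular}{|c|l|l|l|l|l|c|}\hline
$G$&$K$&$L$&$M'$&$N$&$I(N)$&$c$\\\hline
$G_2$&$A_2$&$\tilde A_1$&$1$&$\FF\oplus\FF$&independent&0\\\hline
$F_4$&$D_4$&$C_3$&$A_1^3$&$\FF^2_1\oplus\FF^2_2\oplus\FF^2_3$&$\varnothing$&0\\
&$D_4$&$B_3$&$A_3$&$\FF\oplus\FF^4\oplus\FF^{4*}$&$2t,\ 2t$&1\\
&$C_3A_1$&$B_3$&$A_1^3$&$\FF^2_1\otimes(\FF^2_2\oplus\FF^2_3)$&$t,\ 2t$&1\\\hline
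$E_6$&$D_5T_1$&$D_5$&$D_5$&$\FF^{16}$&$\varnothing$&0\\
&$B_4T_1$&$D_5$&$B_4$&$\FF^{16}$&$t$&0\\
&$B_3A_1T_1$&$D_5$&$B_3A_1$&$\FF^8\otimes\FF^2$&$t$&1\\
&$D_4T_2$&$D_5$&$D_4$&$\FF^8_+\oplus\FF^8_-$&$t\pm u$&0\\
&$A_4T_2$&$D_5$&$A_4$&$\FF\oplus\wedge^2\FF^5\oplus\FF^{5*}$&$\pm(t+5u)$&1\\
&$A_5T_1$&$D_5$&$A_3A_1$&$\FF^4\oplus\FF^4$&$2u$&0\\
&$A_4A_1T_1$&$D_5$&$A_3A_1$&$\FF^{4*}\oplus(\FF^4\otimes\FF^2)$&$2t+u$&0\\
&$A_2^3$&$D_5$&$A_2A_1^2$&$(\FF^2_1\otimes\FF^3)\oplus(\FF^{3*}\otimes\FF^2_2)$&$t\pm u$&1\\
&$B_4T_1$&$A_5$&$C_2A_1$&$\FF^4\oplus\FF^4\oplus\FF^2$&$t\pm u$&0\\
&$F_4$&$D_4$&$B_3$&$\FF\oplus\FF^8$&$2t,\ t$&1\\
&$F_4$&$A_4$&$A_2$&$\FF\oplus\FF\oplus\FF^3$&independent&0\\
&$F_4$&$A_2^2A_1$&$A_2A_1$&$\FF^{3*}\oplus(\FF^3\otimes\FF^2)$&$2t,\ t$&1\\\hline
$E_7$&$E_6T_1$&$E_6$&$E_6$&$\FF^{27}$&$t$&0\\
&$A_6T_1$&$E_6$&$A_5$&$\FF^{6*}\oplus\wedge^2\FF^6$&$t$&0\\
&$D_6T_1$&$E_6$&$D_5$&$\FF\oplus\FF^{16}$&$2\omega$&0\\
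&$B_5A_1$&$E_6$&$B_4$&$\FF\oplus\FF^{16}$&$\varepsilon,\ \varepsilon/2+\omega$&0\\
&$B_5T_1$&$E_6$&$B_4$&$\FF\oplus\FF\oplus\FF^{16}$&$\varepsilon,\ 2\omega,\ \varepsilon/2+\omega$&1\\
&$D_5A_1T_1$&$E_6$&$D_4$&$\FF\oplus\FF\oplus\FF^8_+\oplus\FF^8_-$&$\varepsilon\pm\chi,\ (\varepsilon\pm\chi)/2+\omega$&1\\
&$D_5T_2$&$E_6$&$D_4$&the same, and $\FF$&the same, and $2\omega$&2\\
&$F_4A_1$&$E_6$&$F_4$&$\FF^{26}$&$t$&2\\\hline
\end{tabular}
\end{table}

The remaining saturated pairs are settled as follows.
\begin{itemize}
\item The two five-dimensional varieties of $G_2$ have the same Richardson orbit. So do $X(A_3A_1)$ and $X(A_2^2A_1)$ for $E_6$. Indeed, in each case only one nilpotent orbit has the required dimension \cite[\S\,8.4]{CM}.
\item By \cite{HNOO}, $B_4\subset F_4$ is spherical on the varieties of dimension at most $20$, and $C_4\subset E_6$ is spherical on $X(D_5)$.
\item The actions of $A_2\subset G_2$ on $X(\varnothing)$, and of $B_4\subset F_4$ on $X(A_2)$ and $X(\tilde A_2)$, are tight. These varieties are $\PP^1$-bundles over spherical ones, so $c=1$.
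\item Since $F_4\subset E_6$ is spherical on $X(A_4)$, it is spherical on $X(D_5)$, $X(A_5)$ and $X(A_4A_1)$.
\item On $X(D_5)$ for $E_6$ and on $X(E_6)$ for $E_7$, the groups $A_5A_1$, $D_6A_1$ and $A_7$ contain spherical groups from the table. The group $F_4T_1$ lies in $F_4A_1$.
\item For $D_5T_1\subset E_6$ and $E_6T_1\subset E_7$, all values follow from the table by \eqref{eq_dual}.
\end{itemize}

\subsection{The center}
If $I(N)$ spans the rational character space of $M$, then $Z_X=1$. This covers $B_4T_1$ on both varieties, and $B_3A_1T_1$, $D_4T_2$, $B_5T_1$ and $D_5A_1T_1$.

For $A_5T_1$ and $D_6T_1$, the single element of $I(N)$ vanishes on $M\cap K'$, so again $Z_X=1$. For $A_4A_1T_1$ and $A_6T_1$ it does not vanish there, so $K'$ is already spherical. For $A_4T_2$, the character $t+5u$ is a root orthogonal to $A_4$. Hence $Z_X$ is the connected center of $A_4A_1T_1$.

It remains to treat $D_5\subset E_6$ and $E_6\subset E_7$. By the remark after \eqref{eq_dual}, their complexity on $X(L)$ equals that of the Levi subgroup of type $L$ on the cone over $X(D_5)$ or $X(E_6)$, respectively. Passing to the cone appends $t$ to $I(N)$. For $D_5$ and $L=D_5,A_5,A_4A_1,D_4,A_4$, this gives $0,0,0,1,1$. For $E_6$ and $L=E_6,D_6,A_6,D_5A_1$, it gives $1,0,1,2$.

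Formula \eqref{eq_cen} now yields Table~\ref{tE}.\qed

\begin{thebibliography}{HNOO}

\bibitem[AG1]{AG1} A. Aizenbud, D. Gourevitch, \emph{Finite multiplicities beyond spherical spaces}, arXiv:2109.00204.

\bibitem[AG2]{AG2} A. Aizenbud, D. Gourevitch, \emph{Symplectic complexity of reductive group actions}, arXiv:2303.11132.

\bibitem[AVE]{AVE} E. M. Andreev, E. B. Vinberg, A. G. Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem[AC]{AC} I. V. Arzhantsev, O. V. Chuvashova, \emph{Classification of affine homogeneous spaces of complexity one}, Sb. Math. \textbf{195} (2004), 765--782.

\bibitem[AP1]{AP1} R. Avdeev, A. Petukhov, \emph{Spherical actions on flag varieties}, Sb. Math. \textbf{205} (2014), 1223--1263; arXiv:1401.1777.

\bibitem[AP2]{AP2} R. Avdeev, A. Petukhov, \emph{Branching rules related to spherical actions on flag varieties}, Algebr. Represent. Theory \textbf{23} (2020), 541--581; arXiv:1711.09801.

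\bibitem[AP3]{AP3} R. Avdeev, A. Petukhov, \emph{Spherical actions on isotropic flag varieties and related branching rules}, Transform. Groups \textbf{26} (2021), 719--774; arXiv:1812.00936.

\bibitem[BR]{BR} C. Benson, G. Ratcliff, \emph{A classification of multiplicity free actions}, J. Algebra \textbf{181} (1996), 152--186.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CM]{CM} D. H. Collingwood, W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[Dyn]{Dyn} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}; \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244; 245--378.

\bibitem[HNOO]{HNOO} X. He, K. Nishiyama, H. Ochiai, Y. Oshima, \emph{On orbits in double flag varieties for symmetric pairs}, Transform. Groups \textbf{18} (2013), 1091--1136.

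\bibitem[Kac]{Kac} V. G. Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980), 190--213.

\bibitem[Kr]{Kr} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.

\bibitem[Lea]{Lea} A. S. Leahy, \emph{A classification of multiplicity free representations}, J. Lie Theory \textbf{8} (1998), 367--391.

\bibitem[Pan1]{Pan1} D. I. Panyushev, \emph{Complexity and rank of double cones and tensor product decompositions}, Comment. Math. Helv. \textbf{68} (1993), 455--468.

\bibitem[Pan2]{Pan2} D. I. Panyushev, \emph{On the conormal bundle of a $G$-stable subvariety}, Manuscripta Math. \textbf{99} (1999), 185--202.

\bibitem[Pon]{Pon} E. V. Ponomareva, \emph{Classification of double flag varieties of complexity $0$ and $1$}, Izv. Math. \textbf{77} (2013), 998--1020; arXiv:1204.1988.

\bibitem[Ric]{Ric} R. W. Richardson, \emph{On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. \textbf{25} (1982), 1--28.

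\bibitem[SK]{SK} M. Sato, T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\bibitem[Tim]{Tim} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem[Vin]{Vin} E. B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\end{thebibliography}
\end{document}
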